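\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Id}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Hypersymplectic Lie algebras and binary cubics]{Four-dimensional hypersymplectic Lie algebras and pencils of binary cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} We give a short, self-contained proof of Andrada's classification of the four-dimensional hypersymplectic Lie algebras and of their underlying complex product structures. Such an algebra determines a pencil of binary cubics, each with a multiple root. The root must be common to the whole pencil, and the classification follows from this.

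\smallbreak\noindent\textbf{MSC.} 17B60, 53C15, 53C30, 53C50.

\section{Introduction}

Hypersymplectic geometry is the analogue of hyperk\"ahler geometry in neutral signature. Its data are a complex structure, a product structure anticommuting with it, and a metric whose three fundamental 2-forms are closed. The notion is due to N.~Hitchin \cite{H}, and the compact complex surfaces carrying such a structure were studied by H.~Kamada \cite{K}.

In \cite{A}, A.~Andrada proved that exactly four Lie algebras of dimension 4 are hypersymplectic, and he listed the complex product structures that occur on them. His proof classifies the flat symplectic connections on the 2-dimensional Lie algebras, and then solves the equations for gluing two of them, in fifteen cases. S.~Benayadi and M.~Boucetta \cite{BB} characterized hypersymplectic Lie algebras by pairs of compatible symplectic left-symmetric products. They also gave a second classification in dimension 4, with much shorter calculations. These two papers are the closest to ours. (We have not compared the list of \cite{BB} with ours entry by entry.) The four algebras can also be located in the classifications of para-hypercomplex \cite{BV}, pseudo-K\"ahler \cite{O} and complex symplectic \cite{BGL} Lie algebras; see \cite[\S4]{BGL}.

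Our purpose is to prove Andrada's theorem in full, including the normal forms and their inequivalence, without writing down any gluing or compatibility equation. We use the whole pencil spanned by the two connections. Each member $L$ defines a binary cubic $\omega(x,L_xx)$, and flatness forces this cubic to have a multiple root. In a pencil a multiple root cannot move, by the simplest case of Bertini's theorem. Hence one basis makes all the connections triangular, and the bracket is given by a single formula. The two connections, and the circle of subalgebras on which the pencil lives, go back to Andrada and S.~Salamon \cite{AS}. To our knowledge the use of the cubics is new here. No result of the papers above is assumed.

After fixing notation in \S2, we construct the pencil in \S3 and find its common root in \S4. The classification is stated and proved in \S5. In \S6, which is not needed for that proof, we use the same formula to classify the metrics and compute their curvature.

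\section{Preliminaries}

Throughout, $\g$ is a real Lie algebra of dimension 4. A \emph{complex product structure} on $\g$ is a pair $\{J,E\}$ of endomorphisms with $J^2=-\Id$, $E^2=\Id$ and $JE=-EJ$, such that both eigenspaces of $E$ are subalgebras and
\begin{equation}\label{int}
J[u,v]=[Ju,v]+[u,Jv]+J[Ju,Jv]\qquad(u,v\in\g).
\end{equation}
Two such structures are \emph{equivalent} if a Lie algebra isomorphism carries one pair to the other. A nondegenerate symmetric bilinear form $g$ is a \emph{compatible metric} if $g(Ju,Jv)=g(u,v)=-g(Eu,Ev)$. The triple $\{J,E,g\}$ is \emph{hypersymplectic} if moreover the 2-forms
\[
\omega_1=g(J\cdot,\cdot),\qquad \omega_2=g(E\cdot,\cdot),\qquad \omega_3=g(JE\cdot,\cdot)
\]
are closed, that is, if the cyclic sum of $\omega_j([u,v],w)$ vanishes for each $j$.

We write $J$ as multiplication by $i$, although the bracket is only real bilinear. Let $W$ be the $+1$-eigenspace of $E$. Then $W$ is a real plane, $\g=W\oplus iW=\CC\otimes W$, and $E$ is complex conjugation. From now on $x,y,z\in W$ and $s,t\in\CC$.

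For a compatible metric $g$, the planes $W$ and $iW$ are isotropic, and $\omega(x,y)=g(ix,y)$ is an area form on $W$. Therefore
\begin{equation}\label{metric}
g(sx,ty)=\im(s\bar t)\,\omega(x,y),\qquad \omega_1(sx,ty)=\re(s\bar t)\,\omega(x,y).
\end{equation}
Conversely, every area form on $W$ defines a compatible metric by \eqref{metric}.

\section{The pencil of a hypersymplectic Lie algebra}

\begin{defi}
For a linear map $L:W\to\End W$, $x\mapsto L_x$, put $[x,y]_L=L_xy-L_yx$. We call $L$ a \emph{flat symplectic connection} if
\[
\tr L_x=0,\qquad [L_x,L_y]=L_{[x,y]_L}\qquad\text{for all }x,y\in W.
\]
A \emph{pencil} is a family $(L^s)_{s\in\CC}$ of linear maps $W\to\End W$ that depends real-linearly on $s$.
\end{defi}

\begin{prop}\label{pencil}
If $\{J,E,g\}$ is hypersymplectic, there is a unique pencil such that
\begin{equation}\label{bracket}
[sx,ty]=t\,L^s_xy-s\,L^t_yx,
\end{equation}
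and each $L^s$ is a flat symplectic connection. Conversely, suppose that a Lie bracket on $\CC\otimes W$ has the form \eqref{bracket} for a pencil with all $L^s_x$ traceless. Then multiplication by $i$, conjugation and any metric \eqref{metric} form a hypersymplectic structure.
\end{prop}

\begin{proof}
Splitting $[x,iy]$ along $iW\oplus W$, define $A$ and $B$ by $[x,iy]=iA_xy-B_yx$. The only possible pencil is $L^s=(\re s)A+(\im s)B$. Equation \eqref{int} for $x,y$ reads
\[
i[x,y]-i[ix,iy]=i[x,y]_A+[x,y]_B.
\]
Since $W$ and $iW$ are subalgebras, comparing components gives $[x,y]=[x,y]_A$ and $[ix,iy]=i[x,y]_B$. So \eqref{bracket} holds for $s,t\in\{1,i\}$, and hence for all $s,t$.

Fix $s\ne0$ and put $t=is$. By \eqref{bracket}, $sW$ is a subalgebra with bracket $[\,,]_{L^s}$, and its representation on $\g/sW\cong tW$ is $L^s$. This is the flatness of $L^s$. By \eqref{metric}, the subalgebras $sW$ and $tW$ are $\omega_1$-orthogonal. So the closedness of $\omega_1$ on $(sx,ty,tz)$ says that $\omega(L^s_xy,z)+\omega(y,L^s_xz)=0$, that is, $\tr L^s_x=0$.

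For the converse, $W$ and $iW$ are subalgebras by \eqref{bracket}. Put
\begin{equation}\label{nabla}
\nabla_{sx}(ty)=t\,L^s_xy.
\end{equation}
Each $\nabla_u$ commutes with $J$ and $E$. It is skew for $g$, since $L^s_x$ is traceless, and so it is skew for each $\omega_j$. Substituting $[u,v]=\nabla_uv-\nabla_vu$ now gives \eqref{int} and the closedness of the $\omega_j$.
\end{proof}

\section{Flat symplectic connections on a plane}

Call a line $\ell\subset W$ an \emph{axis} of $L$ if $L_x\ell\subset\ell$ for all $x\in W$ and $L_y\ell=0$ for all $y\in\ell$. A basis $e_1,e_2$ of $W$ is \emph{adapted} to $\ell$ if $e_2\in\ell$. The next lemma is a uniform version of the classification in \cite[\S4]{A}.

\begin{lem}\label{axis}
Every flat symplectic connection $L$ has an axis. In any adapted basis,
\begin{equation}\label{abc}
L_{e_1}=\begin{pmatrix}-a&0\\ b&a\end{pmatrix},\qquad
L_{e_2}=\begin{pmatrix}0&0\\ c&0\end{pmatrix},\qquad c(a+c)=0.
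\end{equation}
If $L\neq0$, the cubic form $C_L(x)=\omega(x,L_xx)$ is nonzero, and the axis is its unique multiple root.
\end{lem}

\begin{proof}
If $L=0$, every line is an axis. If $\ker L$ is a line $\ell$, then for $y\in\ell$ flatness gives $L_xy=[x,y]_L\in\ell$, so $\ell$ is an axis.

Suppose that $L$ is injective. Commuting traceless $2\times2$ matrices are proportional, so $[\,,]_L\neq0$, and $W$ has a basis $x,y$ with $[x,y]_L=2y$. Then $[L_x,L_y]=2L_y$. This relation gives $\tr L_y^2=0$, so $L_y$ is nilpotent, with kernel and image equal to a line $\ell$. It also shows that $L_x$ preserves $\ell$. Being traceless, $L_x$ acts by some $\lambda$ on $\ell$ and by $-\lambda$ on $W/\ell$; then $[L_x,L_y]=2\lambda L_y$, so $\lambda=1$. Modulo $\ell$ we get $2y=L_xy-L_yx\equiv-y$. Hence $y\in\ell$, and $\ell$ is an axis.

In an adapted basis the traceless maps $L_{e_1},L_{e_2}$ have the shape \eqref{abc}. Flatness reads $2aL_{e_2}=(a-c)L_{e_2}$, which is $c(a+c)=0$. Finally,
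\[
C_L(x_1e_1+x_2e_2)=\omega(e_1,e_2)\,x_1^2\,\bigl(bx_1+(2a+c)x_2\bigr).
\]
As $c\in\{0,-a\}$, this vanishes identically only if $L=0$. A nonzero cubic has at most one multiple root.
\end{proof}

\begin{prop}\label{common}
The members of a nonzero pencil of flat symplectic connections have a unique common axis. In any basis adapted to it, $L^s$ is given by \eqref{abc} with
\begin{equation}\label{data}
a=\re(\bar\alpha s),\qquad b=\re(\bar\beta s),\qquad c=-\eps a,
\end{equation}
for some $\alpha,\beta\in\CC$, not both zero, and some $\eps\in\{0,1\}$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{axis}. Having a given axis is a linear condition on $L$. It therefore suffices to find $s,t$, independent over $\RR$, such that $L^s$ and $L^t$ share an axis. This is clear if $L^s=0$ for some $s\neq0$.

Otherwise the cubics of $L^1$ and $L^i$ are linearly independent, by Lemma \ref{axis}. Write them as polynomials $f_1,f_2$ in an affine coordinate on the projective line of $W$. Their Wronskian $f_1'f_2-f_1f_2'$ is a nonzero polynomial, and it vanishes at every multiple root of a nonzero linear combination of $f_1$ and $f_2$. So the axis of each $L^s$, $s\neq0$, is one of its finitely many zeros or the point at infinity. There are infinitely many real directions $s$, so two of them have the same axis.

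In an adapted basis, $a,b,c$ are real linear functions of $s$. The product of the linear functions $c$ and $a+c$ is identically zero, so one of them is zero.
\end{proof}

\section{Hypersymplectic Lie algebras of dimension 4}

We keep the notation of \cite{A}. The following Lie algebras have basis $v_0,v_1,v_2,v_3$, and we list their nonzero brackets:
\begin{align*}
\g^h_0:\quad&[v_1,v_2]=v_3;\\
\g^h_1:\quad&[v_0,v_1]=v_1,\quad [v_0,v_2]=-v_2,\quad [v_0,v_3]=-v_3;\\
\g^h_2:\quad&[v_0,v_1]=2v_1,\quad [v_0,v_2]=-v_2,\quad [v_0,v_3]=v_3,\quad [v_1,v_2]=v_3.
\end{align*}
Their derived algebras are $\RR$, $\RR^3$ and the Heisenberg algebra $\h_3$, so they are pairwise nonisomorphic. Since $E$ is conjugate-linear, we specify it by its values on a complex basis.

\begin{thm}[Andrada]\label{main}
A $4$-dimensional Lie algebra admits a hypersymplectic structure if and only if it is isomorphic to $\RR^4$, $\g^h_0$, $\g^h_1$ or $\g^h_2$. The underlying complex product structure is equivalent to exactly one of the following, and all of these occur. Here $\theta\in[0,2\pi)$ and $d\in\{0,1\}$, and the equal structures $E^{(j)}_{\pi,0}=E^{(j)}_{\pi,1}$ are counted once.
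\begin{enumerate}
\item[\rm(i)] On $\RR^4=\CC^2$: multiplication by $i$ and conjugation.
\item[\rm(ii)] On $\g^h_0$: $Jv_1=v_2$, $Jv_3=v_0$, and
\[
E^{(0)}_\theta:\quad v_1\mapsto v_1,\qquad v_3\mapsto e^{i\theta}v_3.
\]
\item[\rm(iii)] On $\g^h_1$: $Jv_0=v_1$, $Jv_2=v_3$, and one of
\begin{align*}
E^{(1)}_{\theta,d}:\quad& v_0\mapsto e^{i\theta}v_0+id(1+e^{i\theta})v_2,&& v_2\mapsto v_2,\\
E^{(1)}_1:\quad& v_0\mapsto -v_0-2v_2,&& v_2\mapsto v_2.
\end{align*}
\item[\rm(iv)] On $\g^h_2$: $Jv_0=-v_2$, $Jv_1=v_3$, and one of
\begin{align*}
E^{(2)}_{\theta,d}:\quad& v_0\mapsto e^{-i\theta}\bigl(v_0+id(1+\cos\theta)v_1\bigr),&& v_1\mapsto e^{-i\theta}v_1,\\
E^{(2)}_1:\quad& v_0\mapsto -v_0-2iv_1,&& v_1\mapsto -v_1.
\end{align*}
\end{enumerate}
\end{thm}

\begin{rem}
Expanded in the real bases, these values are the first and third columns of the matrices with the same names in \cite[Theorem 5.1]{A}. The other two columns are forced by $EJ=-JE$.
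\end{rem}

\begin{proof}
Take a hypersymplectic structure on $\g$ and its pencil. If the pencil is zero, then $\g$ is abelian and any basis of $W$ gives (i). Assume that it is nonzero, and choose a basis as in Proposition \ref{common}. Then \eqref{bracket} becomes
\begin{equation}\label{master}
\begin{gathered}
{[e_1,ie_1]}=i(\beta e_2-\alpha e_1),\qquad [e_2,ie_2]=0,\\
{[se_1,te_2]}=\bigl(t\re(\bar\alpha s)+\eps s\re(\bar\alpha t)\bigr)e_2.
\end{gathered}
\end{equation}

\smallskip\noindent\textbf{Invariants.}
An equivalence of complex product structures is the complex-linear extension of an isomorphism between the planes $W$ that matches the pencils, and hence their axes. So two structures are equivalent exactly when they have the same data \eqref{data} in suitable adapted bases. The other adapted bases are $pe_1+qe_2,\ re_2$, with $p,q,r$ real and $pr\neq0$. By \eqref{abc}, passing to such a basis keeps $\eps$ and makes the substitution
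\begin{equation}\label{change}
\alpha\mapsto p\alpha,\qquad \beta\mapsto\frac{p^2\beta+(2-\eps)pq\alpha}{r}.
\end{equation}
Thus the vanishing of $\alpha$ is invariant, and a complete set of invariants is:
\begin{itemize}
\item for $\alpha=0$, where $\eps$ plays no role: the line $\RR\beta$;
\item for $\alpha\neq0$: the number $\eps$, the line $\RR\alpha$, and whether or not $\beta\in\RR\alpha$.
\end{itemize}
It remains to express each class in the basis $v_0,\dots,v_3$.

\smallskip\noindent\textbf{The case $\alpha=0$.}
Arrange that $|\beta|=1$, and put
\[
(v_1,v_2,v_3,v_0)=(e_1,\ ie_1,\ i\beta e_2,\ -\beta e_2).
\]
Then \eqref{master} is the bracket of $\g^h_0$, and $E=E^{(0)}_\theta$ with $e^{i\theta}=-\bar\beta^2$. The values of $\theta$ correspond bijectively to the lines $\RR\beta$. This gives (ii).

\smallskip\noindent\textbf{The case $\alpha\neq0$.}
By \eqref{change} we may take for $\alpha$ either unit vector of its line, and arrange that $\beta=(2+\eps)ik\alpha$ with $k\in\RR$. The last invariant is then whether $k=0$. Put
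\[
X=\alpha e_1,\qquad Y=\alpha e_2,\qquad Z=X-ikY.
\]
Since $|\alpha|=1$, we have $[X,iX]=[e_1,ie_1]=-iX-(2+\eps)kY$. Using this and \eqref{master}, the brackets of the basis $Z,iZ,Y,iY$ are
\begin{gather*}
[Z,Y]=(1+\eps)Y,\quad [Z,iY]=iY,\quad [iZ,Y]=\eps\,iY,\quad [iZ,iY]=[Y,iY]=0,\\
[Z,iZ]=[X,iX]+k[X,Y]=-iZ.
\end{gather*}
Conjugation is given by $EY=\bar\alpha^2Y$ and $EZ=\bar\alpha^2(Z+2ikY)$.

If $\eps=0$, take $\alpha=e^{-i\theta/2}$ and $(v_0,v_1,v_2,v_3)=-(Z,iZ,e_2,ie_2)$. We obtain $\g^h_1$, with $J$ as in (iii) and
\[
Ev_0=e^{i\theta}v_0+2ike^{i\theta/2}v_2,\qquad Ev_2=v_2.
\]
This is $E^{(1)}_{\theta,d}$ for $k=d\cos(\theta/2)$, and $E^{(1)}_1$ for $(\theta,k)=(\pi,1)$.

If $\eps=1$, take $\alpha=e^{i\theta/2}$ and $(v_0,v_1,v_2,v_3)=(Z,Y,-iZ,iY)$. We obtain $\g^h_2$, with $J$ as in (iv) and
\[
Ev_0=e^{-i\theta}(v_0+2ikv_1),\qquad Ev_1=e^{-i\theta}v_1.
\]
This is $E^{(2)}_{\theta,d}$ for $k=d\cos^2(\theta/2)$, and $E^{(2)}_1$ for $(\theta,k)=(\pi,1)$.

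In both cases $\theta\in[0,2\pi)$ labels the line $\RR\alpha$. For each $\theta$ the list has exactly one member with $k=0$, namely $E^{(j)}_{\theta,0}$. It also has exactly one with $k\neq0$, namely $E^{(j)}_{\theta,1}$ if $\theta\neq\pi$ and $E^{(j)}_1$ if $\theta=\pi$. So every class appears exactly once.

\smallskip\noindent\textbf{Existence.}
For any of the normalized data above, or for the zero pencil, \eqref{bracket} defines a skew bracket on $\CC\otimes W$. The changes of basis just made identify it with the bracket of one of the four Lie algebras, so it satisfies the Jacobi identity. By the converse in Proposition \ref{pencil}, every listed structure underlies a hypersymplectic one.
\end{proof}

\section{The hypersymplectic metrics}

By \eqref{metric} and Proposition \ref{pencil}, the hypersymplectic metrics for a structure in Theorem \ref{main} are the nonzero multiples of a single one. Call two hypersymplectic structures equivalent if some equivalence of their complex product structures is an isometry. On $\RR^4$ there is one class, and it is flat. For the other algebras we use adapted bases with $\omega(e_1,e_2)=1$.

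\begin{prop}
Up to equivalence, the hypersymplectic structures on $\g^h_0$ are parametrized by the line $\RR\beta$, and they are flat. Those on $\g^h_1$, and those on $\g^h_2$, are parametrized by the line $\RR\alpha$ and the real number $\kappa=\im(\bar\alpha\beta)/|\alpha|^4$. They are flat if and only if $\kappa=0$.
\end{prop}

\begin{proof}
The allowed changes of basis are those in \eqref{change} with $r=1/p$. They send $\beta$ to $p^3\beta+(2-\eps)p^2q\alpha$, which gives the stated invariants.

The connection \eqref{nabla} is torsion-free and metric, so it is the Levi-Civita connection. Put $\delta=\im(\bar\alpha\beta)$, and let $N$ be the complex-linear map with $Ne_1=e_2$ and $Ne_2=0$. From \eqref{abc}, \eqref{data} and \eqref{master}, the curvature $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ satisfies $R(e_2,ie_2)=0$ and
\begin{align*}
R(se_1,te_2)&=\eps(\eps-1)\re(\bar\alpha s)\re(\bar\alpha t)\,N=0,\\
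R(e_1,ie_1)&=[L^1_{e_1},L^i_{e_1}]+L^{i\alpha}_{e_1}-L^{i\beta}_{e_2}=(2\delta+\delta-\eps\delta)N.
\end{align*}
So the metric is flat exactly when $\delta=0$.
\end{proof}

\begin{rem}
In the normalization of \S5 for $\alpha\ne0$, the last formula reads $R(e_1,ie_1)=6kN$. For $E^{(j)}_{\theta,1}$ this agrees with \cite[\S6]{A}. For $E^{(1)}_1$ and $E^{(2)}_1$ it shows that the metrics are not flat, although the 2003 version of that section describes them as flat. Theorem \ref{main} is not affected.
\end{rem}

\end{document}
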